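# A 1.746-Approximation for Uniform Cost-Distance Steiner Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform cost-distance Steiner tree problem asks for a rooted tree that minimizes its length plus a weighted sum of root-to-terminal distances. We give a deterministic polynomial-time 1.746-approximation, and a $(3/2+\varepsilon)$-approximation for the spanning case. The best previous factors were 2.041 and 1.698. The algorithm is a local search that optimizes a Steiner tree together with the paths that will later reconnect it to the root.

## 1. Introduction

An instance consists of a finite set $V$ with an explicitly given rational pseudometric $c$, a root $r\in V$, terminals $T\subseteq V\setminus\{r\}$, and rational weights $w_t\ge0$ for $t\in T$. Put $R=T\cup\{r\}$, $T_+=\{t:w_t>0\}$ and $n=|T|$. We assume $n\ge2$.

A *solution* is a connected graph $A$ with $R\subseteq V(A)\subseteq V$. Its cost is
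$$\operatorname{cost}_w(A)=c(A)+\sum_{t\in T}w_t\,d_A(r,t),$$
where $d_A$ is the distance in $A$. The two terms are its *length* and its *delay*. A shortest-path tree of $A$ costs no more than $A$, so allowing cycles does not change the problem. The minimum cost is denoted by OPT.

The *spanning case* is $V=R$. It contains the cable-trench problem, in which all weights are equal.

### Previous results

The problem goes back to Meyerson, Munagala and Plotkin [11]. The recent approximation factors are as follows.

| | General case | Spanning case |
|---|---|---|
| Khazraei and Held [10] | 2.39 | 2 |
| Held and Spitzley [9] | 2.15 | 1.80 |
| Foos, Held and Spitzley [6] | 2.048 | 1.708 |
| Perner [12] (November 2026) | 2.041 | 1.698 |
| **This paper** | **1.746** | **1.5 + ε** |

All four earlier algorithms first compute a short Steiner tree, ignoring the weights, and then add connections to the root. In the general case they use the $(\ln4+\varepsilon)$-approximation for Steiner tree [3, 13].

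### Our result

**Theorem 1.** *For every fixed $\varepsilon>0$, the uniform cost-distance Steiner tree problem has a deterministic polynomial-time $(\rho+\varepsilon)$-approximation algorithm, where*
$$\rho=\frac{1+\ln4+\sqrt{(\ln4-1)(3\ln4-1)}}{2}=1.74547\ldots$$
*The spanning case has a deterministic polynomial-time $(3/2+\varepsilon)$-approximation algorithm.*

The improvement is in the approximation factor only. The degree of our polynomial running time depends on $\varepsilon$ and is very large, whereas the post-processing in [6, 9] takes linear time.

### Method and credit

We maintain a Steiner tree and a reserved root path for each weighted terminal. At the end, a random subset of these paths is bought. A reserved path is cheap where it overlaps the tree, and our potential function rewards this overlap (Section 3).

Comparing a local optimum with OPT requires moves that insert whole rooted subtrees (Section 4). These subtrees have bounded weight but may contain arbitrarily many terminals. We find such moves by a dynamic program that keeps only $O(\log n)$ bits about the places it has visited. Whenever it counts a saving twice, the offending part of the move can be deleted without loss (Section 5).

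We use the following known ideas.

- Lemma 2 is the gate construction of Perner [12], which is related to tour partitioning [8].
- Cutting a tree at a weight threshold is as in [10].
- Witness trees and their random choice are due to Byrka, Grandoni, Rothvoß and Sanità [3]. Cutting into bounded components follows Borchers and Du [2].
- Local search over witness trees is due to Traub and Zenklusen [13], with a harmonic potential also used in [7]. Our potential extends theirs and has an integral form in the spirit of Filmus and Ward [5].
- Hashing the memory of a dynamic program is a form of color-coding [1].

### Conventions

We assume that $1/\varepsilon\ge10$ is an integer. The notation $O(\varepsilon)$ hides absolute constants. Other uses of $O(\cdot)$ may hide constants depending on $\varepsilon$. We write $H_k$ for the $k$-th harmonic number, with $H_0=0$, and $x_+=\max\{x,0\}$.

We use a rational parameter $\mu\in[1/2,1]$ and put $a=1+\mu/2$. In the general case define
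$$\rho_\mu=\max\Big\{a\ln4,\ 1+\frac{\ln4-1}{\mu}\Big\}.$$
Both terms equal $\rho$ at $\mu=(\ln4-1)/(\rho-1)=0.518\ldots$, so we can fix $\mu$ with $\rho_\mu\le\rho+\varepsilon$. In the spanning case put $\mu=1$ and $\rho_\mu=3/2$. It suffices to prove the factor $\rho_\mu+O(\varepsilon)$.

Finally, set $\delta=\varepsilon^2$ and $W=2/\varepsilon$. Fix an integer $q$ with $(2H_q+6W)/q\le\varepsilon$, and set $\kappa=2^q$. Note that $2^{-q}\le\varepsilon$.

## 2. Gates and preprocessing

**Lemma 2.** *Let $B$ be a tree containing $R$, and let $\sigma>0$. There are random integers $N_t\ge0$ $(t\in T)$ and a random variable $X$ with the following properties.*

1. *$\mathbb E N_t=w_t/\sigma$ and $\sigma N_t\le w_t+\sigma$.*
2. *$\mathbb E X\le\sigma c(B)/2$ and $X\le\sigma c(B)$.*
3. *In every outcome, every function $h$ with $h(r)=0$ and $|h(u)-h(v)|\le Lc(u,v)$ on the edges $uv$ of $B$ satisfies*
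$$\Big|\sum_t(w_t-\sigma N_t)h(t)\Big|\le LX.$$

*There are at most $n+1$ outcomes, and they can be listed in polynomial time.*

*Proof.* Order the terminals by depth-first search of $B$ from $r$. In this order, lay out consecutive half-open intervals of lengths $w_t$, starting at $0$. Choose $\theta$ uniformly in $[0,\sigma)$, and let $N_t$ count the points of $\theta+\sigma\mathbb Z$ in the interval of $t$. This gives property 1. The outcome changes only when $\theta$ passes an interval endpoint modulo $\sigma$.

For an edge $e$ of $B$, let $\xi_e$ be the sum of $w_t-\sigma N_t$ over the terminals below $e$. These terminals are consecutive. Hence $\xi_e$ has mean zero and takes either one value or two values that differ by $\sigma$. It follows that $|\xi_e|\le\sigma$ and $\mathbb E|\xi_e|\le\sigma/2$. Put $X=\sum_ec_e|\xi_e|$, which gives property 2.

Orient the edges away from $r$. Property 3 follows from
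$$\sum_t(w_t-\sigma N_t)h(t)=\sum_{e=(u,v)}\xi_e\,(h(v)-h(u)).\qquad\square$$

Let $B_0$ be a minimum spanning tree on $R$. By the usual doubling argument, $c(B_0)$ is at most twice the length of any solution. If $c(B_0)=0$, then $B_0$ is optimal, so we assume $\mathrm{OPT}>0$.

**Lemma 3.** *Let $\varrho\ge3/2$. A $\varrho$-approximation for instances whose positive weights lie in $[\delta,3]$ yields a $(1+O(\varepsilon))\varrho$-approximation for all instances. The reduction changes only the weights.*

*Proof.* First set all weights $w_t\ge2$ to zero. This lowers the optimum by at least $D_0=\sum_{t:w_t\ge2}w_tc(r,t)$. Afterwards, adding the edges $rt$ for these terminals and restoring their weights costs at most $\frac32D_0$. We may therefore assume that all $w_t<2$.

Apply Lemma 2 to $B_0$ with $\sigma=\delta$, take any outcome, and put $\hat w_t=\delta N_t$. The positive entries of $\hat w$ lie in $[\delta,3]$. Let $L=1+1/\varepsilon$. Every $L$-Lipschitz function $h$ on $V$ with $h(r)=0$ satisfies
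$$\Big|\sum_t(w_t-\hat w_t)h(t)\Big|\le L\delta\, c(B_0)\le4\varepsilon\,\mathrm{OPT}_w.\tag{1}$$

Let $(w',w'')$ be either $(w,\hat w)$ or $(\hat w,w)$. We claim that any solution tree $A$ can be converted in polynomial time into a solution $A'$ with
$$\operatorname{cost}_{w'}(A')\le(1+\varepsilon)\operatorname{cost}_{w''}(A)+4\varepsilon\,\mathrm{OPT}_w.\tag{2}$$

Define
$$h(v)=\min_{u\in V(A)}\big(Lc(v,u)+d_A(r,u)\big),$$
and let $u(v)$ attain the minimum. Then $h$ is $L$-Lipschitz, $h(r)=0$, and $h(t)\le d_A(r,t)$ for $t\in T$.

Apply Lemma 2 to $A$ with weights $w'$ and $\sigma=\varepsilon$. Obtain $A'$ by adding the edge $\{t,u(t)\}$ whenever $N_t>0$. Property 3, applied to $d_{A'}(r,\cdot)$, gives
$$\operatorname{cost}_{w'}(A')\le c(A)+X+\sum_tN_t\big[c(t,u(t))+\varepsilon\, d_{A'}(r,t)\big]\le c(A)+X+\sum_t\varepsilon N_th(t).$$
The expectation is at most $(1+\varepsilon/2)c(A)+\sum_tw'_th(t)$. By (1), the best outcome satisfies (2).

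One direction of (2) gives $\mathrm{OPT}_{\hat w}\le(1+5\varepsilon)\mathrm{OPT}_w$. The other converts an approximate solution for $\hat w$ into one for $w$. $\square$

From now on, all positive weights lie in $[\delta,3]$.

## 3. The local search

### 3.1 States

A *state* consists of:

- a multigraph $G$ on $V$, possibly with loops, whose edges have their metric lengths $c_e$;
- a spanning tree $S$ on $R$, called the *witness tree*, which need not be a subgraph of $G$;
- for each $g\in S$, a set $P_g\subseteq E(G)$ containing a path between the ends of $g$;
- for each $t\in T_+$, an $r$–$t$ path $P_t$ in $G$.

For $e\in E(G)$ put
$$k_e=|\{g\in S:e\in P_g\}|,\qquad f_e=\sum_{t:\,e\in P_t}w_t.$$
We require $k_e\le\kappa$, and we discard edges with $k_e=f_e=0$. The *value* of the state is
$$F=\sum_ec_e\,\psi(k_e,f_e),\qquad
\psi(k,f)=\begin{cases}f+a&\text{if }k\ge1,\\ f+\min\{1,f/\mu\}&\text{if }k=0.\end{cases}$$

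**Lemma 4.** *From a state one can compute a solution of cost at most $F$ in polynomial time. In particular, $F\ge\mathrm{OPT}$.*

*Proof.* The edges with $k_e\ge1$ contain a tree $B$ that contains $R$. Apply Lemma 2 to $B$ with $\sigma=\mu$. Let $A$ be the union of $B$ and the paths $P_t$ with $N_t>0$.

An edge with $k_e=0$ belongs to $A$ with probability at most $\min\{1,f_e/\mu\}$. By property 3, the delay of $A$ is at most $X+\sum_{t\in T_+}\mu N_tc(P_t)$. The expected delay is therefore at most $\frac\mu2c(B)+\sum_ec_ef_e$. Hence $\mathbb E\operatorname{cost}_w(A)\le F$, and we take the best outcome. $\square$

### 3.2 Potential and prices

The *potential* of a state is $\Phi=\sum_ec_e\varphi(k_e,f_e)$, where
$$\varphi(k,f)=f+\frac\mu2H_k+\int_0^1\frac{1-(1-p)^k(1-pf/\mu)_+}{p}\,dp.$$
We have $\varphi\ge0$ and $\varphi(k,0)=aH_k$. The marginals of $\varphi$ are
$$\alpha(k,f):=\varphi(k,f)-\varphi(k-1,f)=\frac{\mu}{2k}+\int_0^1(1-p)^{k-1}(1-pf/\mu)_+\,dp\qquad(k\ge1),$$
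$$\gamma(k,f):=\frac{\partial\varphi}{\partial f}(k,f)=1+\frac1\mu\int_0^1(1-p)^k\,\mathbf 1[pf<\mu]\,dp.$$
Both are positive and nonincreasing in each argument. Consequently, for every integer $\hat k\ge k$,
$$\varphi(k,f)\le\varphi(\hat k,f)\le aH_{\hat k}+f\Big(1+\frac1{\mu(\hat k+1)}\Big).\tag{3}$$

Define the *prices*
$$b_g=\sum_{e\in P_g}c_e\,\alpha(k_e,f_e)\quad(g\in S),\qquad
\pi_t=w_t\sum_{e\in P_t}c_e\,\gamma(k_e,f_e)\quad(t\in T_+).$$
They are rational and computable in polynomial time. The algorithm never evaluates $\Phi$ itself. Since $\alpha(k_e,f_e)\ge\mu/(2\kappa)\ge1/(4\kappa)$, we have
$$c(u,v)\le4\kappa\, b_g\qquad\text{for }g=uv\in S.\tag{4}$$

**Lemma 5.** *We have $b(S)+\pi(T_+)=F$. Deleting any collection of the sets $P_g$ and $P_t$ lowers $\Phi$ by at least the sum of their prices.*

*Proof.* Read $k\alpha(k,f)$ as $0$ when $k=0$. Then
$$k\alpha(k,f)+f\gamma(k,f)=f+\frac\mu2\mathbf 1[k\ge1]-\int_0^1\frac{d}{dp}\Big[(1-p)^k(1-pf/\mu)_+\Big]dp=\psi(k,f).$$
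Multiplying by $c_e$ and summing over the edges gives the first claim.

Since the marginals are nonincreasing, for $0\le i\le k$ and $0\le x\le f$ we have
$$\varphi(k,f)-\varphi(k-i,f-x)\ge i\,\alpha(k,f)+x\,\gamma(k,f).$$
This gives the second claim. $\square$

### 3.3 Components and moves

A *component* $K$ consists of:

- a tree with at most $3\kappa$ nodes, each placed at a point of $V$;
- a set $R_K$ of at most $\kappa$ of these nodes, placed at distinct points of $R$ and identified with those points;
- a *top* $s_K\in R_K$ and a spanning tree $S_K$ on $R_K$;
- for each tree edge $e$, a *label* $\hat k_e\in\{1,\dots,\kappa\}$ that is at least the number of pairs $g\in S_K$ whose connecting path in the tree uses $e$.

There are polynomially many components. Let $c(K)$ be the length of the tree of $K$, and put
$$\Phi_K=a\sum_{e\in K}c_eH_{\hat k_e}\ \ge\ c(K),\qquad
\ell_e=c_e\Big(1+\frac1{\mu(\hat k_e+1)}\Big)\le3c_e.$$
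For $u\in R_K$, let $\ell_K(u)$ be the $\ell$-length of the $s_K$–$u$ path in $K$.

Let $\mathcal K$ be a multiset of components. Define
$$\operatorname{drop}(\mathcal K)=\max\Big\{b(S'):S'\subseteq S,\ \ (S\setminus S')\cup\bigcup_{K\in\mathcal K}S_K\text{ connects }R\Big\}.$$
It can be found by a minimum spanning tree computation.

The *network of $\mathcal K$* is the multigraph on $V$ that contains the tree edges of all $K\in\mathcal K$, with lengths $\ell_e$, and a *direct edge* of length $3c(u,v)$ for every pair $u,v$. Let $d_{\mathcal K}(v)$ be the distance from $r$ to $v$ in this network.

A *move* is a pair $(\mathcal K,U)$ with $U\subseteq T_+$. Its *gain* is
$$\operatorname{gain}(\mathcal K,U)=\operatorname{drop}(\mathcal K)-\sum_{K\in\mathcal K}\Phi_K+\sum_{t\in U}\big(\pi_t-w_td_{\mathcal K}(t)\big).$$

**Lemma 6.** *Given a move, one can compute in polynomial time a state of potential at most $\Phi-\operatorname{gain}(\mathcal K,U)$.*

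*Proof.* Let $S'$ attain the drop. Delete $P_g$ for $g\in S'$ and $P_t$ for $t\in U$. By Lemma 5, this saves at least $\operatorname{drop}(\mathcal K)+\pi(U)$.

Add fresh copies of all network edges to $G$, with their metric lengths. Extend $S\setminus S'$ to a spanning tree using pairs from the trees $S_K$. For each new pair $g\in S_K$, let $P_g$ be its path in $K$. For $t\in U$, let $P_t$ be a shortest $r$–$t$ path in the network.

Apply (3) with $\hat k=\hat k_e$ on component edges and $\hat k=0$ on direct edges, noting that $1+1/\mu\le3$. The fresh edges contribute at most $\sum_K\Phi_K+\sum_{t\in U}w_td_{\mathcal K}(t)$ to the potential. $\square$

## 4. Decomposing an optimal solution

A *plan* for $U\subseteq T_+$ is a rooted forest whose nodes are components, such that:

- every root component has top $r$;
- if $K'$ is a child of $K$, then $s_{K'}\in R_K$;
- every $t\in U$ is assigned to a component $K$ with $t\in R_K$.

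The *chain* of $t$ is the path $K_0,\dots,K_l$ from a root component to the component assigned to $t$. Put
$$\ell(t)=\sum_{i<l}\ell_{K_i}(s_{K_{i+1}})+\ell_{K_l}(t).$$
The *cost* of the plan is $\sum_K\Phi_K+\sum_{t\in U}w_t\ell(t)$.

**Proposition 7.** *There are at most $n$ plans, for possibly empty sets $U_i$, with the following properties.*

1. *The sets $U_i$ partition $T_+$, and $w(U_i)\le W$.*
2. *The plans have at most $2n$ components in total, and every terminal lies in some $R_K$.*
3. *Their total cost $\Psi$ is at most $(\rho_\mu+2\varepsilon)(1+\varepsilon)\,\mathrm{OPT}$.*

*Proof.* **Branches of bounded weight.** Take an optimal tree $A^*$. By duplicating nodes along zero-length edges, assume that the root has one child, every node has at most two children, and the terminals are the leaves.

Repeatedly choose a lowest non-root node $v$ whose current subtree has weight at least $1/\varepsilon$. Detach that subtree and join $v$ directly to a new copy of $r$. The subtree has weight at most $W$, and no root distance increases. The new edge has length at most $\varepsilon\sum_tw_td_{A^*}(r,t)$, summed over the terminals of the subtree. When no such $v$ exists, the remaining tree has weight less than $1/\varepsilon$.

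Remove all parts without terminals, and suppress non-root nodes with one child. We obtain at most $n$ trees, called *branches*, whose leaf sets partition $T$. They have at most $2n$ edges in total. Their total length $C$ and total delay $D$ satisfy
$$C+D\le(1+\varepsilon)\,\mathrm{OPT}.$$
We turn each branch into a plan for its leaves of positive weight.

**The spanning case.** Contract the edges whose ends are placed at the same point. Every remaining edge joins two distinct points of $R$. Make it a component with label $1$ and with its upper end as top. Since $\mu=1$, we have $\Phi_K=\ell_e=\frac32c_e$. Thus $\Psi=\frac32(C+D)$.

**The general case.** Let $o$ be the root node of a branch. Give it a second child, a leaf placed at $r$, and mark the new zero-length edge. Every other inner node independently marks one of its two child edges, uniformly at random. Let $\lambda(v)$ be the leaf reached from $v$ by following marked edges downwards. Thus $\lambda(o)=r$.

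Independently choose $\theta$ uniformly in $\{1,\dots,q\}$. The *cut nodes* are $o$ and the inner nodes of depth congruent to $\theta$ modulo $q$. The *piece* of a cut node $v$ is the subtree from $v$ down to the next cut nodes or leaves, which form its *frontier*. It has depth at most $q$.

We make this piece into a component $K$ as follows.

- At each frontier node $u$ that is not a leaf of the branch, attach a *pendant edge* to a new node placed at $\lambda(u)$.
- Let $R_K$ consist of the points $\lambda(u)$ for frontier nodes $u$, and let $s_K=\lambda(v)$.
- For each non-frontier node $x$ of the piece, with children $x'$ and $x''$, put the pair $\{\lambda(x'),\lambda(x'')\}$ into $S_K$.

Induction from the frontier shows that $S_K$ is a spanning tree on $R_K$. Arrange the components as their pieces are arranged, and assign each terminal to the piece that contains its leaf. Once labels are chosen, this gives plans with properties 1 and 2.

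*Labels.* Each edge of $K$ is used by at most $q$ pairs of $S_K$, because only pairs created by nodes above it can use it. Give the pendant edges label $q$.

For a piece edge $e$, let $k_e$ be the number of pairs using it. If $k_e>i\ge1$, then $e$ and the $i-1$ edges directly above it are marked, and none of them leaves $o$. Hence $\Pr[k_e>i]\le2^{-i}$. So $k_e$ is stochastically dominated by $\min\{\mathsf G,q\}$, where $\Pr[\mathsf G=i]=2^{-i}$ for $i\ge1$. Using extra randomness, choose a label $\hat k_e\ge k_e$ with exactly the distribution of $\min\{\mathsf G,q\}$. Then
$$\mathbb E H_{\hat k_e}\le\sum_{i\ge1}\frac{2^{1-i}}{i}=\ln4,\qquad
\mathbb E\frac1{\hat k_e+1}\le\sum_{i\ge1}\frac{2^{-i}}{i+1}+2^{-q}\le\ln4-1+\varepsilon.\tag{5}$$

*Cost.* Let $\Delta_v$ be the length of the marked path from $v$ to $\lambda(v)$, so that $\Delta_o=0$. Let $\Delta$ be the sum of $\Delta_v$ over the cut nodes of all branches. An inner node $v\ne o$ is a cut node with probability $1/q$. Its marked path contains a given edge $i$ steps below it with probability $2^{-i}$. Therefore $\mathbb E\Delta\le C/q$.

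The pendant edges have total length at most $\Delta$, so they add at most $2H_q\Delta$ to $\sum_K\Phi_K$.

The route of $t$ along its chain is contained in its path in the branch together with two detours for each cut node $v$ on that path. One detour is the pendant edge at $v$. The other leads from $\lambda(v)$ back to $v$ in the component of $v$. Each has $\ell$-length at most $3\Delta_v$. Since every branch has weight at most $W$, the detours add at most $6W\Delta$ to $\sum_tw_t\ell(t)$.

With (5), we obtain
$$\mathbb E\Psi\le(a\ln4)\,C+\Big(1+\frac{\ln4-1+\varepsilon}{\mu}\Big)D+\frac{2H_q+6W}{q}\,C\le(\rho_\mu+2\varepsilon)(C+D).$$
Some outcome therefore has property 3. $\square$

Fix these plans and their total cost $\Psi$. They are used only in the analysis.

## 5. Finding an improving move

Let $F_0=(2W+7)n/\varepsilon$, an integer of size $O(n)$.

**Proposition 8.** *There is a deterministic polynomial-time algorithm that, given a state of value $F$, either returns a move of gain at least $F/F_0$ or reports failure. It does not fail if*
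$$(1-6\varepsilon)F>(1+3\varepsilon)\Psi.\tag{6}$$

Throughout this section, scale all lengths so that $F=F_0$. We seek a move of gain at least $1$.

For each component put $z_K=\lceil\Phi_K\rceil+1$. The algorithm first tries all moves $(\{K\},\emptyset)$. If none has gain at least $1$, then
$$\operatorname{drop}(\{K\})\le z_K\qquad\text{for every component }K.\tag{7}$$
We assume (7) from now on.

### 5.1 Items

For $\tau>0$, let $\operatorname{rk}_\tau(\mathcal K)$ be the size of a largest forest in $\bigcup_{K\in\mathcal K}S_K$ after contracting the edges $g\in S$ with $b_g<\tau$. It is nonincreasing in $\tau$. Run Kruskal's algorithm on $S\cup\bigcup_KS_K$, giving the new pairs weight zero. It rejects exactly $\operatorname{rk}_\tau(\mathcal K)$ edges of $S$ of price at least $\tau$. Hence
$$\operatorname{drop}(\mathcal K)=\int_0^\infty\operatorname{rk}_\tau(\mathcal K)\,d\tau.\tag{8}$$

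Put $\tau_j=(1+\varepsilon)^j$ and $J=\lceil\log_{1+\varepsilon}F_0\rceil=O(\log n)$. For a *level* $j\in\{1,\dots,J\}$, a *$j$-cluster* is a connected component of the forest $(R,\{g\in S:b_g<\tau_j\})$.

An *item* is a pair $(j,Q)$, where $Q$ is a $j$-cluster with $r\notin Q$ and $b(S[Q])\le J\tau_j$. Its *reward* is $y_j=\tau_j-\tau_{j-1}\le\varepsilon\tau_j$. Write $y(I)$ for the total reward of a set $I$ of items. By (4), every item satisfies
$$\operatorname{diam}_c(Q)\le4\kappa J\tau_j.\tag{9}$$

**Lemma 9.** *The total reward $Y$ of all items satisfies $(1-2\varepsilon)b(S)-n\le Y\le b(S)$.*

*Proof.* The number of $j$-clusters not containing $r$ is $|\{g:b_g\ge\tau_j\}|$. If all of them gave items, the total reward would be $\sum_g\sum_{j:\tau_j\le b_g}y_j$. Since $b_g\le F_0\le\tau_J$, the inner sum lies between $(1-\varepsilon)b_g-1$ and $b_g$.

At level $j$, at most $b(S)/(J\tau_j)$ clusters violate $b(S[Q])\le J\tau_j$. Excluding them loses at most $\varepsilon b(S)/J$ per level. $\square$

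A component $K$ *touches* the item $(j,Q)$ if
$$R_K\cap Q\ne\emptyset\qquad\text{and}\qquad\varepsilon z_K/\kappa\le\tau_j\le z_K.$$
It *enters* the item if, in addition, $s_K\notin Q$. A component touches at most
$$\nu=\kappa\big(1+\lceil\log_{1+\varepsilon}(\kappa/\varepsilon)\rceil\big)=O(1)$$
items.

**Lemma 10.** *Let $K_1,\dots,K_l$ be components. For each $i$, let $I_i$ be a set of items that $K_i$ enters and that none of $K_1,\dots,K_{i-1}$ touches. Then*
$$\operatorname{drop}(\{K_1,\dots,K_l\})\ge\sum_iy(I_i).$$
*In particular, the items entered by a single component $K$ have total reward at most $z_K$.*

*Proof.* Fix $j$. For each $(j,Q)\in I_i$, draw an arc from $Q$ to the $j$-cluster $Q'$ containing $s_{K_i}$. The sets $I_i$ are disjoint, so every cluster has at most one outgoing arc.

Suppose that $Q'$ also has an outgoing arc. Then $(j,Q')$ is an item that $K_i$ touches but does not enter, so it belongs to $I_{i'}$ for some $i'<i$. The arcs therefore form a forest.

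The two ends of each arc are connected by one of the trees $S_{K_i}$. Thus $\operatorname{rk}_{\tau_j}$ is at least the number of arcs. By (8) and monotonicity, the drop is at least $\sum_jy_j\operatorname{rk}_{\tau_j}$, which proves the inequality. The last statement follows from (7). $\square$

### 5.2 Schedules

Define
$$m=\frac W\delta,\qquad\eta=\frac\varepsilon W,\qquad\Gamma=12\kappa J+\frac{6\kappa}\varepsilon,\qquad M_0=\frac{10m\Gamma}{\eta\varepsilon},\qquad M=\frac{\nu M_0}{\varepsilon}.$$
Here $m$ and $\eta$ are constants, $\Gamma$ is an integer, and $\Gamma$, $M_0$ and $M$ are $O(\log n)$. Each set $U_i$ of Proposition 7 has at most $m$ elements.

There are at most $nJ$ items. Number them by distinct elements of $\mathbb Z_p$, for a prime $p=O(nJ)$. We use the Carter–Wegman hash functions [4]
$$\chi(i)=(\beta_1i+\beta_0)\bmod p,\qquad\beta_0,\beta_1\in\mathbb Z_p,\quad\beta_1\ne0.$$
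For $i\ne i'$ and uniformly random $\chi$, the pair $(\chi(i),\chi(i'))$ is uniform among pairs of distinct values. Hence, for every integer $s\ge1$,
$$\Pr[\chi(i)\equiv\chi(i')\pmod s]\le\frac{\lceil p/s\rceil-1}{p-1}\le\frac1s.\tag{10}$$

Fix $\chi$ and a set $U\subseteq T_+$ with $|U|\le m$. A *schedule* is a run of the following process over the integer times $0,1,\dots,F_0/\delta$.

**Tables.** For each level $j$, divide time into consecutive *epochs* of length $L_j=\lceil\Gamma\tau_j\rceil$. At the start of an epoch, the schedule creates a *table*, which is an all-zero bit array of a length $s\ge0$ of its choice. The table is *current* during this epoch, and it is *kept* during this epoch and the next. The bit of a level-$j$ item $i$ in this table is at position $\chi(i)\bmod s$. At all times, the kept tables of all levels must have total length at most $M$.

**Tokens.** Each $t\in U$ has a token, which initially rests at $r$. At time $x$, the schedule may perform any sequence of the following actions.

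- *Launch a component $K$.* Pay $z_K$. Choose a nonempty set of tokens resting at $s_K$, and a destination $u\in R_K$ for each of them. A token with destination $u$ travels for $\lceil\ell_K(u)+\eta z_K\rceil\ge1$ steps and then rests at $u$.
- *Remove the token of $t$*, provided that it rests at $t$. Earn $\pi_t-w_tx$.

**Claims.** The schedule declares each launch either *silent* or *recorded*. A silent launch has no further effect. A recorded launch of $K$ requires that the current table of every item touched by $K$ has positive length. It performs two steps:

1. It *claims* every item that $K$ enters and whose bit is zero in all kept tables of that level with positive length. It earns the rewards of these items.
2. It then sets the bits of all items touched by $K$ in the current tables.

All tokens must be removed by the end. The *profit* of the schedule is its earnings minus its payments.

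**Lemma 11.** *A schedule of maximum profit, over all $U$ and $\chi$, can be computed in polynomial time.*

*Proof.* There are polynomially many choices of $U$ and $\chi$. Fix one. A configuration consists of the time, the status of each token, and the kept tables. A token is either removed or described by a point and an arrival time. The tables are $2J$ bit strings of total length at most $M$, so there are at most $3^{M+2J+1}=n^{O(1)}$ possibilities for them.

Thus there are polynomially many configurations and transitions, and the profit of a transition depends only on the configuration and the action. Every transition either advances time or lowers the number of resting tokens at the current time. We therefore need only a longest path in an acyclic digraph of polynomial size. $\square$

### 5.3 Every schedule gives a move

A schedule forgets old tables, so it may claim the same item several times. The next lemma shows that this does no harm.

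**Lemma 12.** *From a schedule one can compute, in polynomial time, a move whose gain is at least the profit of the schedule.*

*Proof.* Let the launches be $K_1,\dots,K_l$, in the order performed, at times $x_1\le\dots\le x_l$. Call launch $i$ *bad* if it claims an item $(j,Q)$ that was touched by an earlier recorded launch $i'$. Launch $i'$ set the bit of this item, so the table it wrote to is no longer kept at time $x_i$. Hence
$$x_i-x_{i'}\ge L_j\ge\Gamma\tau_j.\tag{11}$$

Let $\mathcal K$ consist of the components of the launches that are not bad. We show by induction on $i$ that, for every launch, bad or not,
$$d_{\mathcal K}(u)\le x_i+\ell_{K_i}(u)\qquad\text{for all }u\in R_{K_i}.\tag{12}$$

Suppose that launch $i$ is not bad. Either $s_{K_i}=r$, or an earlier launch delivered a token to $s_{K_i}$ by time $x_i$. In both cases $d_{\mathcal K}(s_{K_i})\le x_i$. Since $K_i\in\mathcal K$, this gives (12).

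Suppose that launch $i$ is bad, with $(j,Q)$ and $i'$ as above. Both components touch $(j,Q)$, so both meet $Q$ and have length at most $\kappa\tau_j/\varepsilon$. Choose $v\in R_{K_{i'}}\cap Q$ and use the direct edge from $v$ to $u$. By induction, (9) and (11),
$$\begin{aligned}
d_{\mathcal K}(u)&\le x_{i'}+3c(K_{i'})+3\big(\operatorname{diam}_c(Q)+c(K_i)\big)\\
&\le x_{i'}+\big(6\kappa/\varepsilon+12\kappa J\big)\tau_j=x_{i'}+\Gamma\tau_j\le x_i.
\end{aligned}$$
This proves (12). In particular, if the token of $t$ is removed at time $x$, then $d_{\mathcal K}(t)\le x$.

By the last statement of Lemma 10, a bad launch earns no more than it pays. By Lemma 10 applied to the recorded launches that are not bad, all remaining claims earn at most $\operatorname{drop}(\mathcal K)$ in total. Finally, $z_K\ge\Phi_K$. So the profit is at most $\operatorname{gain}(\mathcal K,U)$. $\square$

### 5.4 A profitable schedule exists

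**Lemma 13.** *If (6) holds, then some schedule has profit at least $1$.*

*Proof.* We build one schedule from each plan of Proposition 7 and bound the sum of their profits. Let $Z$ be the sum of $z_K$ over the components of all plans. Then
$$Z\le\sum_K\Phi_K+4n.\tag{13}$$

**Step 1: launch times.** Put $x_K=0$ for root components. For a child $K'$ of $K$, put
$$x_{K'}=x_K+\lceil\ell_K(s_{K'})+\eta z_K\rceil.$$
Call a component *loaded* if it lies on the chain of some $t\in T_+$. Launch each loaded $K$ at time $x_K$ with all tokens whose chains contain it, sending each token along its chain. Remove the token of $t$ at the time $x_t$ when it completes its chain.

Each launch carries weight at most $W$, so
$$\sum_tw_tx_t\le\sum_tw_t\ell(t)+\sum_KW(\eta z_K+1)\le\sum_tw_t\ell(t)+\varepsilon Z+2Wn.\tag{14}$$
By (13) and (6), this is at most $(1+\varepsilon)\Psi+\varepsilon F_0\le F_0$. Since $w_t\ge\delta$, every token is removed by time $F_0/\delta$.

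**Step 2: distributing the items.** Order all components, loaded or not, first by plan and then by $x_K$, breaking ties arbitrarily. Parents precede their children. Within a plan, perform the launches in this order.

Assign each item $(j,Q)$ to the first component $K$ with $R_K\cap Q\ne\emptyset$. Such a component exists by property 2 of Proposition 7. We have $s_K\notin Q$, because $s_K$ either equals $r$ or belongs to the parent of $K$. Hence $R_K$ meets two $j$-clusters. By (8) and (7),
$$\tau_j\le\operatorname{drop}(\{K\})\le z_K.$$
So $K$ enters the item unless $\tau_j<\varepsilon z_K/\kappa$. At most $\kappa$ items per level are assigned to $K$, and the rewards $y_j$ telescope. The exceptional items assigned to $K$ therefore have total reward at most $\varepsilon z_K$.

Let $I_K$ be the set of items assigned to $K$ that $K$ enters. With Lemma 10, we have
$$\sum_Ky(I_K)\ge Y-\varepsilon Z\qquad\text{and}\qquad y(I_K)\le z_K.\tag{15}$$

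**Step 3: choosing the recorded launches.** In this step and the next, consider only the loaded components of one plan. For real $x$, let
$$\Lambda(x)=|\{K:|x-x_K|\le5\Gamma z_K\}|.$$
During the interval $A_K=[x_K,x_K+\eta z_K)$, at least one token is travelling in $K$. So every real number lies in at most $m$ of the intervals $A_K$.

Call $K$ *crowded* if $\Lambda>M_0$ on all of $A_K$. By Markov's inequality,
$$\eta\sum_{K\text{ crowded}}z_K\le m\cdot\operatorname{meas}\{x:\Lambda(x)>M_0\}\le\frac m{M_0}\cdot10\Gamma\sum_Kz_K=\eta\varepsilon\sum_Kz_K.\tag{16}$$
Launch the crowded components silently, and record all other launches.

**Step 4: table lengths.** Give each table the length $1/\varepsilon$ times the number of distinct items of its level that recorded launches touch during its epoch. We check the memory bound.

A recorded component $K$ contributes at most $\nu/\varepsilon$ to the table lengths. It contributes only at levels with $\tau_j\le z_K$, where $L_j\le\Gamma z_K$. It therefore contributes to a table kept at time $x$ only if $|x-x_K|\le2\Gamma z_K$.

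Fix $x$. Among the recorded components satisfying this inequality, if there are any, choose $K_0$ with the smallest $z_{K_0}$. Since $K_0$ is not crowded, some $x'\in A_{K_0}$ has $\Lambda(x')\le M_0$. Every one of these components $K$ satisfies
$$|x'-x_K|\le\eta z_{K_0}+2\Gamma z_{K_0}+2\Gamma z_K\le5\Gamma z_K.$$
So there are at most $M_0$ of them, and the kept tables have total length at most $\nu M_0/\varepsilon=M$. Thus each plan gives a valid schedule for every $\chi$.

**Step 5: profit.** Choose $\chi$ uniformly at random. The launches and table lengths do not depend on $\chi$.

Let $K$ be recorded. No earlier launch touches an item of $I_K$. Such an item is therefore claimed unless it collides with a different item in one of the two kept tables of its level. A table of length $s$ receives at most $\varepsilon s$ distinct items. By (10), the collision probability is at most $2\varepsilon$.

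By (15), and by (16) summed over the plans,
$$\sum_{K\text{ recorded}}y(I_K)\ge Y-2\varepsilon Z-\sum_{K\text{ not loaded}}z_K.$$
The schedules pay $\sum_{K\text{ loaded}}z_K$ in total. Their expected total profit is therefore at least
$$(1-2\varepsilon)Y-(1+2\varepsilon)Z+\pi(T_+)-\sum_tw_tx_t.$$
By Lemma 9 and (14), this is at least
$$(1-4\varepsilon)b(S)+\pi(T_+)-(1+3\varepsilon)Z-\sum_tw_t\ell(t)-(2W+1)n.$$
By Lemma 5 and (13), this in turn is at least
$$(1-4\varepsilon)F_0-(1+3\varepsilon)\Psi-(2W+7)n=(1-5\varepsilon)F_0-(1+3\varepsilon)\Psi.$$
By (6), the last expression exceeds $\varepsilon F_0\ge n$. There are at most $n$ plans, so for some $\chi$ one of the schedules has profit at least $1$. $\square$

*Proof of Proposition 8.* If a single component gives gain at least $1$, return that move. Otherwise compute a schedule of maximum profit by Lemma 11. If its profit is at least $1$, return the move from Lemma 12. If not, report failure. By Lemma 13, failure is impossible under (6). $\square$

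## 6. Proof of Theorem 1

Apply the reduction of Lemma 3. Start from the state with $S=B_0$, in which each $P_g$ is the single edge $g$ and each $P_t$ is a fresh copy of the edge $rt$. By (3), its potential is at most
$$a\,c(B_0)+3\sum_tw_tc(r,t)\le3\,\mathrm{OPT}.$$

While Proposition 8 returns a move, apply that move using Lemma 6. By Lemma 4, each move lowers the potential by at least $F/F_0\ge\mathrm{OPT}/F_0$. The potential is nonnegative, so there are at most $3F_0=O(n)$ iterations. Every state has polynomial size, because $|P_g|\le3\kappa$ and each $P_t$ is a path. The total running time is therefore polynomial.

When the search stops, (6) is false. By Proposition 7,
$$F\le\frac{1+3\varepsilon}{1-6\varepsilon}\,\Psi\le\frac{(1+3\varepsilon)(1+\varepsilon)}{1-6\varepsilon}\,(\rho_\mu+2\varepsilon)\,\mathrm{OPT}=(\rho_\mu+O(\varepsilon))\,\mathrm{OPT}.$$
Lemma 4 turns the final state into a solution of cost at most $F$. Converting it back to the original weights loses a further factor $1+O(\varepsilon)$. We output a shortest-path tree of the result.

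In the general case $\rho_\mu\le\rho+\varepsilon$, and in the spanning case $\rho_\mu=3/2$. Rescaling $\varepsilon$ proves the theorem. $\square$
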